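\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\dive}{\operatorname{div}}

\title[Parabolic equations with a singular gradient term]
{A short existence proof for degenerate parabolic equations with a singular gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular parabolic equations, Degenerate parabolic equations, Natural growth, Moser iteration}

\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of Dall'Aglio, Orsina and Petitta for Cauchy--Dirichlet problems modelled on
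$$
u'-\Delta_p u+B\frac{|\D u|^p}{u}=0\quad\mbox{in $(0,T)\times\Om$,}
$$
with zero boundary values and a bounded, uniformly positive initial datum. The two cases of the theorem ($p>2$ with any $B$, and $p=2$ with $B$ below the ellipticity constant) are treated together. One test function yields interior positivity, and a second one yields the compactness of the gradients.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a class of singular parabolic problems whose prototype is
\begin{equation}\label{model}
u'-\Delta_p u+B\frac{|\D u|^p}{u}=0\quad\mbox{in $(0,T)\times\Om$,}
\end{equation}
where $\Om\subset\R^N$ is open and bounded, $p\ge2$ and $B>0$. The solution is required to vanish on the lateral boundary, so the singularity cannot be avoided. To give a meaning to the equation one has to show that $u$ stays away from zero in the interior.

Stationary problems with a lower order term $|\D u|^2/u^\gamma$ were studied, among others, in \cite{A6,Bo}, and the evolution problem with $p=2$ and $\gamma<1$ in \cite{MP}. For the critical singularity in \eqref{model} and general Leray--Lions operators, Dall'Aglio, Orsina and Petitta \cite{DOP} proved that a solution exists if $p>2$, and also if $p=2$ and $B$ is smaller than the ellipticity constant. Related singular problems have since been considered in \cite{MO,MM,EES}.

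The proof in \cite{DOP}, which is the only one we know of, starts from a two-level approximation based on an existence theorem for equations with natural growth. Positivity is then obtained in two different ways. For $p>2$, a Cole--Hopf substitution is followed by a level set iteration on shrinking balls. For $p=2$, another substitution leads to the strong maximum principle for operators with measurable coefficients. The passage to the limit relies on a theorem on the almost everywhere convergence of gradients and on the time regularization of Landes \cite{La}.

Our aim is to prove the same theorem without these tools. We use a single approximation, with bounded lower order terms, and two test functions.

The first one is $u^{1-p}w^s$ times a cut-off, where $w$ is a primitive of $-u^{1-p}$. It produces \emph{one} inequality, valid for $p>2$ and $p=2$ alike, which contains both the initial integral bound and the inductive step of a Moser iteration for $w$. The second one is an exponential function of the difference $u_n-u_k$ of two approximate solutions. Letting first $k$ and then $n$ diverge, we get the strong local convergence of the gradients and the continuity in time of the limit from the same estimate. From the literature we take only four textbook facts: solvability with a bounded lower order term, the chain rule in time, the Gagliardo--Nirenberg inequality and the Aubin--Simon lemma.

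The individual devices have a long history. Raising the boundary value to $1/n$, testing with negative powers of $u$, and absorbing the error by means of a high power of the cut-off are all done in \cite{DOP}. The iteration and the logarithmic estimate go back to Moser \cite{Mo}, and letting the power of the cut-off grow with the exponent is a known variant of his scheme. Exponential test functions for natural growth terms are those of Boccardo, Murat and Puel \cite{BMP1,BMP2}. Comparing two approximate solutions, in place of regularizing the limit in time, is also a classical idea (see \cite{BMP2,BM}). What we contribute is the unified estimate \eqref{key} and the resulting short route to the theorem.

\medskip
In Section \ref{s2} we state the theorem and construct the approximate solutions. Section \ref{s3} contains the lower bound, and in Section \ref{s4} we pass to the limit.

\subsection*{Notations.} We write $Q_t=(0,t)\times\Om$, $Q=Q_T$ and $\Gamma=(0,T)\times\partial\Om$. The time derivative of $u$ is $u'$, and the variables $(t,x)$ are often omitted. The letter $C$ stands for positive constants which may depend on the data and on a fixed cut-off function, but never on the indices $n,k$ or on the exponent $s$ of Section \ref{s3}.

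\section{Statement of the theorem and preliminaries}\label{s2}

Let $\Om$ be a bounded open subset of $\R^N$, $N\ge2$, let $T>0$ and $p\ge2$. We study the problem
\begin{equation}\label{pro}
\left\{
\begin{array}{cl}
u'-\dive a(t,x,\D u)+H(t,x,u,\D u)=0&\mbox{in $Q$,}\\[1ex]
u(0,x)=u_0(x)&\mbox{in $\Om$,}\\[1ex]
u=0&\mbox{on $\Gamma$,}
\end{array}\right.
\end{equation}
under the following hypotheses, in which $\alpha,\beta,B,c,M$ are positive constants.
\begin{itemize}
\item The Carath\'eodory function $a:Q\times\R^N\to\R^N$ satisfies, a.e.\ in $Q$ and for all $\xi,\zeta\in\R^N$,
\begin{gather}
a(\xi)\cdot\xi\ge\alpha|\xi|^p,\qquad |a(\xi)|\le\beta|\xi|^{p-1},\label{a1}\\
D(\xi,\zeta):=(a(\xi)-a(\zeta))\cdot(\xi-\zeta)>0\quad\mbox{if $\xi\ne\zeta$.}\label{a2}
\end{gather}
\item The Carath\'eodory function $H:Q\times(0,\infty)\times\R^N\to\R$ satisfies, a.e.\ in $Q$ and for all $r>0$, $\xi\in\R^N$,
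\begin{equation}\label{H}
0\le H(r,\xi)\le B\frac{|\xi|^p}{r}.
\end{equation}
\item The datum $u_0$ is measurable and $c\le u_0\le M$ a.e.\ in $\Om$.
\end{itemize}

The notion of solution is that of \cite{DOP}.

\begin{definition}\label{defin}
A function $u\in L^p(0,T;W^{1,p}_0(\Om))\cap C([0,T];L^1(\Om))$ is a weak solution of \eqref{pro} if, for each $\omega\subset\subset\Om$, it is bounded below on $(0,T)\times\omega$ by a constant $c_\omega>0$, and if
\begin{equation}\label{weak}
-\int_Qu\varphi'+\int_Qa(\D u)\cdot\D\varphi+\int_QH(u,\D u)\varphi=\int_\Om u_0\varphi(0)
\end{equation}
for all $\varphi\in C^1_{\rm c}([0,T)\times\Om)$.
\end{definition}

\begin{theorem}[\cite{DOP}]\label{main}
Suppose that $p>2$, or that $p=2$ and $B<\alpha$. Then \eqref{pro} has a weak solution.
\end{theorem}

\begin{remark}
The alternative in the statement enters our proof only through the choice of an exponent, in \eqref{delta}. As shown in \cite{DOP} for the model equation, the approximate solutions may collapse to zero if $p=2$ and $B\ge\alpha$, while extinction in finite time may occur if $p<2$.
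\end{remark}

\subsection{Approximation}

Let $W$ be the space of those $v\in L^p(0,T;W^{1,p}_0(\Om))$ for which $v'\in L^{p'}(0,T;W^{-1,p'}(\Om))$; it embeds in $C([0,T];L^2(\Om))$. The classical theory of Leray--Lions operators \cite[Chapters 2 and 3]{Li} gives the following: if $h$ is a \emph{bounded} Carath\'eodory function on $Q\times\R\times\R^N$ and $v_0\in L^2(\Om)$, there is $v\in W$ with $v'-\dive a(\D v)+h(v,\D v)=0$ and $v(0)=v_0$.

For integers $n>1/c$ we define the bounded Carath\'eodory functions
$$
H_n(r,\xi)=
\begin{cases}
\min\{H(r,\xi),\,n,\,nr-1\}&\mbox{if $r>1/n$,}\\
0&\mbox{if $r\le1/n$.}
\end{cases}
$$
Taking $h(r,\xi)=H_n(r+\frac1n,\xi)$ and $v_0=u_0-\frac1n$, we find $u_n$ such that
\begin{equation}\label{pron}
u_n-\tfrac1n\in W,\qquad u_n'-\dive a_n+h_n=0,\qquad u_n(0)=u_0,
\end{equation}
where $a_n=a(\D u_n)$ and $h_n=H_n(u_n,\D u_n)$.

Time derivatives will always be handled by the standard chain rule. Let $z-b\in W$ for a constant $b$, and let $F'=f$, with $f$ Lipschitz on an interval containing the values of $z$. Then
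$$
\int_0^t\langle z',f(z)\phi\rangle=\int_\Om F(z(t))\phi-\int_\Om F(z(0))\phi,\qquad 0\le t\le T,
$$
for $\phi\in C^1_{\rm c}(\Om)$, and also for $\phi\equiv1$ if $f$ is Lipschitz on $\R$ and $f(b)=0$.

\subsection{First estimates}

\begin{lemma}\label{base}
We have $\frac1n\le u_n\le M$ a.e.\ in $Q$, and $\int_Q|\D u_n|^p\le C$.
\end{lemma}

\begin{proof}
Let $f(r)$ be one of the functions $(r-M)^+$, $\min\{r-\frac1n,0\}$, $r-\frac1n$, and let $F(r)=\int_{1/n}^rf\ge0$. In each case $f'\ge0$ and $h_nf(u_n)\ge0$, so that testing \eqref{pron} with $f(u_n)$ gives
$$
\int_\Om F(u_n(t))+\alpha\int_{Q_t}f'(u_n)|\D u_n|^p\le\int_\Om F(u_0).
$$
The right hand side is zero in the first two cases, and at most $M^2|\Om|/2$ in the third.
\end{proof}

\section{Proof of Theorem \ref{main}: the lower bound}\label{s3}

This section is devoted to the following estimate.

\begin{lemma}\label{pos}
Under the assumptions of Theorem \ref{main}, for each $\omega\subset\subset\Om$ there is $c_\omega>0$, independent of $n$, such that $u_n\ge c_\omega$ a.e.\ in $(0,T)\times\omega$.
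\end{lemma}

We will need the Gagliardo--Nirenberg inequality in this form \cite[Chapter I, Proposition 3.1]{DB}: if $V\in L^p(0,T;W^{1,p}_0(\Om))\cap L^\infty(0,T;L^p(\Om))$ and $\chi=1+\frac pN$, then
\begin{equation}\label{gn}
\int_Q|V|^{p\chi}\le C(N,p)\Big(\sup_t\int_\Om|V|^p\Big)^{p/N}\int_Q|\D V|^p.
\end{equation}

\begin{proof}[Proof of Lemma \ref{pos}]
We write $u$ for $u_n$ and set
$$
w=1+\int_u^M\tau^{1-p}\,d\tau,\qquad g=\frac{|\D u|}{u},\qquad\kappa=\frac{u^{2-p}}{w}.
$$
By Lemma \ref{base}, $w$ is a bounded function and $w\ge1$. Moreover $|\D w|=\kappa gw$, and $w(0)\le K:=1+\int_c^M\tau^{1-p}d\tau$. Since $\tau^{1-p}$ is not integrable at the origin, it suffices to bound $w$ on $(0,T)\times\omega$ independently of $n$.

The identity $u^{2-p}=M^{2-p}+(p-2)(w-1)$ shows that $\kappa$ is a convex combination of $M^{2-p}$ and $p-2$. Hence
$$
\kappa_0:=\min\{M^{2-p},p-2\}\le\kappa\le C.
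$$
If $p>2$ then $\kappa_0>0$, and if $p=2$ then $B<\alpha$. In both cases we can fix $s_0\ge N+p$ such that
\begin{equation}\label{delta}
\delta:=\alpha(p-1+s_0\kappa_0)-B>0.
\end{equation}
Choose $\eta\in C^\infty_{\rm c}(\Om)$ with $0\le\eta\le1$ and $\eta=1$ on $\omega$. For $s\ge s_0$ define
$$
m=m(s)=(p+1)s-N-p,\qquad I(s)=K^s+\int_Qw^s\eta^{m}<\infty.
$$
The exponent $m$ is chosen so that
\begin{equation}\label{m}
ps\le m\le(p+1)s-p,\qquad \chi\,(m(s)+p)=m(\chi s).
\end{equation}

\smallskip
{\bf Step 1.} We claim that, for all $s\ge s_0$,
\begin{equation}\label{key}
\sup_t\int_\Om w^{s+1}\eta^{m+p}+\int_Qg^pw^s\eta^{m+p}\le Cs^{p+1}I(s).
\end{equation}
Let $f(u)=-u^{1-p}w^s$. This is the derivative of $w^{s+1}/(s+1)$ with respect to $u$, and $f'(u)=(p-1+s\kappa)u^{-p}w^s$. By \eqref{a1}, \eqref{H} and \eqref{delta},
$$
a_n\cdot\D f(u)+h_nf(u)\ge\delta g^pw^s,\qquad |a_n|\,|f(u)|\le\beta g^{p-1}w^s.
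$$
Testing \eqref{pron} with $f(u)\eta^{m+p}$, we therefore get
$$
\int_\Om\frac{w(t)^{s+1}}{s+1}\eta^{m+p}+\delta\int_{Q_t}(g\eta)^pw^s\eta^m
\le\frac{|\Om|K^{s+1}}{s+1}+Cs\int_{Q_t}(g\eta)^{p-1}w^s\eta^m.
$$
Young's inequality $Cs(g\eta)^{p-1}\le\frac\delta2(g\eta)^p+C's^p$ now gives \eqref{key}.

\smallskip
{\bf Step 2.} The iteration.
Since $m\ge ps$, we have $w^s\eta^m\le(w^{s+1}\eta^{m+p})^{s/(s+1)}$. H\"older's inequality and \eqref{key} with $s=s_0$ then yield $I(s_0)\le C+CI(s_0)^{s_0/(s_0+1)}$, whence
$$
I(s_0)\le C.
$$
Next let $V=(w^s\eta^{m+p})^{1/p}$. From $|\D w|\le Cgw$ we obtain
$$
|\D V|^p\le Cs^p\big(g^pw^s\eta^{m+p}+w^s\eta^m\big).
$$
As $w\ge1$, \eqref{key} bounds both $\sup_t\int_\Om V^p$ and $\int_Q|\D V|^p$ by $Cs^{2p+1}I(s)$. By \eqref{m} and \eqref{gn}, with a constant $C\ge1$,
$$
I(\chi s)=K^{\chi s}+\int_QV^{p\chi}\le\big(Cs^{2p+1}I(s)\big)^\chi.
$$
Setting $s_j=\chi^js_0$, we conclude that for every $j$
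$$
\|w\|_{L^{s_j}((0,T)\times\omega)}\le I(s_j)^{1/s_j}\le I(s_0)^{1/s_0}\prod_{i=0}^\infty\big(Cs_i^{2p+1}\big)^{1/s_i}.
$$
The product converges because $s_i$ grows geometrically. Letting $j\to\infty$ gives the required bound on $w$.
\end{proof}

\section{Proof of Theorem \ref{main}: passage to the limit}\label{s4}

By \eqref{H} and Lemma \ref{pos}, for each $\omega\subset\subset\Om$,
\begin{equation}\label{nat}
0\le h_n\le\frac{B}{c_\omega}|\D u_n|^p\quad\mbox{a.e.\ in $(0,T)\times\omega$.}
\end{equation}
Recall the Aubin--Simon lemma \cite[Corollary 4]{Si}: if $X\subset Y\subset Z$ are Banach spaces and the first embedding is compact, then a sequence bounded in $L^p(0,T;X)$, with derivatives bounded in $L^1(0,T;Z)$, is relatively compact in $L^p(0,T;Y)$. By \eqref{pron}, \eqref{nat} and Lemma \ref{base}, this applies to $u_n$ on any ball $U\subset\subset\Om$, with $X=W^{1,p}(U)$, $Y=L^p(U)$ and $Z$ the dual of $W^{1,N+p}_0(U)$. Thus, along a diagonal subsequence which we do not relabel, there are $u$, $\sigma$ and $G$ such that
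\begin{gather*}
u_n-\tfrac1n\rightharpoonup u\ \mbox{ in $L^p(0,T;W^{1,p}_0(\Om))$,}\qquad u_n\to u\ \mbox{ a.e.\ and in $L^p(Q)$,}\\
a_n\rightharpoonup\sigma\ \mbox{ in $L^{p'}(Q)^N$,}\qquad|\D u_n|\rightharpoonup G\ \mbox{ in $L^p(Q)$.}
\end{gather*}

We will also use the pointwise inequality
\begin{equation}\label{point}
|\xi|^p+|\zeta|^p\le C\big(D(\xi,\zeta)+\min\{|\xi|,|\zeta|\}^p\big).
\end{equation}
To check it, assume by symmetry that $|\zeta|\le|\xi|$. Then \eqref{a1} and $p\ge2$ give $\alpha|\xi|^p\le D(\xi,\zeta)+2\beta|\xi|^{p-1}|\zeta|$, and Young's inequality applies.

\begin{proposition}\label{str}
The sequence $u_n$ converges to $u$ in $C([0,T];L^2(\Om))$, and $D(\D u_n,\D u)\to0$ in $L^1((0,T)\times\omega)$ for each $\omega\subset\subset\Om$.
\end{proposition}

\begin{proof}
Fix $\phi\in C^\infty_{\rm c}(\Om)$ with $0\le\phi\le1$ and $\phi=1$ on $\omega$. Put $z=u_n-u_k$ and $D_{nk}=D(\D u_n,\D u_k)$, and note that $z(0)=0$ and $|z|\le M$.

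\smallskip
{\bf Step 1.} An estimate for the difference.
By \eqref{nat} and \eqref{point} there is $\lambda>0$, independent of $n$ and $k$, such that
$$
|h_n-h_k|\le\lambda\big(D_{nk}+|\D u_n|^{p-1}|\D u_k|\big)\quad\mbox{a.e.\ in $(0,T)\times\operatorname{supp}\phi$.}
$$
The function $\Phi(r)=\lambda^{-1}(e^{\lambda|r|}-1)\operatorname{sign}r$ satisfies $\Phi'=1+\lambda|\Phi|$ and $\int_0^r\Phi\ge r^2/2$, and $|\Phi(z)|\le C|z|$. We subtract the equations for $u_n$ and $u_k$ and test with $\Phi(z)\phi$:
$$
\frac12\int_\Om z(t)^2\phi+\int_{Q_t}D_{nk}\big(1+\lambda|\Phi(z)|\big)\phi
\le\int_{Q_t}\big(|h_n-h_k|\,\phi+|a_n-a_k||\D\phi|\big)|\Phi(z)|.
$$
The terms $\lambda D_{nk}|\Phi(z)|\phi$ cancel. Since $a_n$ is bounded in $L^{p'}(Q)^N$, we are left with
\begin{equation}\label{cauchy}
\sup_t\int_\Om(u_n-u_k)^2\phi+\int_QD_{nk}\,\phi\le CR_{nk},
\end{equation}
where
$$
R_{nk}=\|u_n-u_k\|_{L^p(Q)}+\int_Q|\D u_n|^{p-1}|u_n-u_k|\,|\D u_k|.
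$$

\smallskip
{\bf Step 2.} The iterated limit.
For fixed $n$, dominated convergence shows that $|\D u_n|^{p-1}|u_n-u_k|$ converges strongly in $L^{p'}(Q)$ as $k\to\infty$, while $|\D u_k|\rightharpoonup G$ in $L^p(Q)$. Therefore
\begin{align*}
\lim_kR_{nk}&=\|u_n-u\|_{L^p(Q)}+\int_Q|\D u_n|^{p-1}|u_n-u|\,G\\
&\le\|u_n-u\|_{L^p(Q)}+C\|(u_n-u)G\|_{L^p(Q)}.
\end{align*}
As $G$ does not depend on $n$, dominated convergence gives $\lim_n\lim_kR_{nk}=0$.

By \eqref{cauchy} and the triangle inequality (compare two terms of the sequence with $u_k$ and let $k\to\infty$), $u_n$ is a Cauchy sequence in $C([0,T];L^2(\omega))$. Since $0\le u_n\le M$ and $|\Om\setminus\omega|$ can be made arbitrarily small, the first assertion follows.

For the second, let $E=\limsup_n\int_Qa_n\cdot\D u_n\,\phi$. Expanding the products and using the weak convergence of $a_n$ and $\D u_n$, we find
$$
2\limsup_n\int_QD(\D u_n,\D u)\,\phi=2\Big(E-\int_Q\sigma\cdot\D u\,\phi\Big)=\limsup_n\limsup_k\int_QD_{nk}\,\phi,
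$$
and the last quantity is zero by \eqref{cauchy}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Lemma \ref{pos} and Proposition \ref{str}, $u$ has the regularity and the positivity required in Definition \ref{defin}. It remains to verify \eqref{weak}. Let $\varphi\in C^1_{\rm c}([0,T)\times\Om)$, with support in $[0,T)\times\omega$ for some $\omega\subset\subset\Om$. From \eqref{pron},
\begin{equation}\label{weakn}
-\int_Qu_n\varphi'+\int_Qa_n\cdot\D\varphi+\int_Qh_n\varphi=\int_\Om u_0\varphi(0).
\end{equation}
We argue on $(0,T)\times\omega$ in the usual way (cf.\ \cite{BMP1}). Along a further subsequence, $D(\D u_n,\D u)$ tends to zero a.e.\ and is dominated by an integrable function $d$. By \eqref{point},
\begin{equation}\label{dom}
|\D u_n|^p\le C\big(d+|\D u|^p\big).
\end{equation}
So at almost every point the sequence $\D u_n$ is bounded, and each of its cluster points $\xi$ satisfies $D(\xi,\D u)=0$. By \eqref{a2}, $\D u_n\to\D u$ a.e. It follows that $a_n\to a(\D u)$ a.e., and also that $h_n\to H(u,\D u)$ a.e., because $u_n\ge c_\omega$ and hence $\min\{n,nu_n-1\}\to\infty$. In view of \eqref{a1}, \eqref{nat} and \eqref{dom}, both convergences are dominated. Letting $n\to\infty$ in \eqref{weakn}, we obtain \eqref{weak}.
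\end{proof}

\begin{thebibliography}{99}

\bibitem{A6} D. Arcoya, J. Carmona, T. Leonori, P. J. Mart\'inez-Aparicio, L. Orsina, F. Petitta, \emph{Existence and nonexistence of solutions for singular quadratic quasilinear equations}, J. Differential Equations 246 (2009), 4006--4042.

\bibitem{BM} D. Blanchard, F. Murat, \emph{Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness}, Proc. Roy. Soc. Edinburgh Sect. A 127 (1997), 1137--1152.

\bibitem{Bo} L. Boccardo, \emph{Dirichlet problems with singular and gradient quadratic lower order terms}, ESAIM Control Optim. Calc. Var. 14 (2008), 411--426.

\bibitem{BMP1} L. Boccardo, F. Murat, J.-P. Puel, \emph{Existence of bounded solutions for non linear elliptic unilateral problems}, Ann. Mat. Pura Appl. 152 (1988), 183--196.

\bibitem{BMP2} L. Boccardo, F. Murat, J.-P. Puel, \emph{Existence results for some quasilinear parabolic equations}, Nonlinear Anal. 13 (1989), 373--392.

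\bibitem{DOP} A. Dall'Aglio, L. Orsina, F. Petitta, \emph{Existence of solutions for degenerate parabolic equations with singular terms}, Nonlinear Anal. 131 (2016), 273--288; arXiv:1506.03674.

\bibitem{DB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, New York, 1993.

\bibitem{EES} M. El Ouardy, Y. El Hadfi, A. Sbai, \emph{Degenerate singular parabolic problems with natural growth}, Opuscula Math. 44 (2024), 471--503.

\bibitem{La} R. Landes, \emph{On the existence of weak solutions for quasilinear parabolic initial-boundary value problems}, Proc. Roy. Soc. Edinburgh Sect. A 89 (1981), 217--237.

\bibitem{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{MO} M. Magliocca, F. Oliva, \emph{On some parabolic equations involving superlinear singular gradient terms}, arXiv:2101.05196.

\bibitem{MP} P. J. Mart\'inez-Aparicio, F. Petitta, \emph{Parabolic equations with nonlinear singularities}, Nonlinear Anal. 74 (2011), 114--131.

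\bibitem{MM} R. Mecheter, F. Mokhtari, \emph{Existence results for some nonlinear parabolic equations with degenerate coercivity and singular lower-order terms}, Math. Bohem. 148 (2023), 561--581.

\bibitem{Mo} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{Si} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\end{thebibliography}

\end{document}
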